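\documentclass[10pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\newcommand{\vd}{\mathsf d}
\newcommand{\ve}{\mathsf e}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

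\begin{document}
\title{Mixing Time of Conditional Exponential Random Graphs\\ Beyond the Replica Symmetric Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Conditioning an exponential random graph model (ERGM) on its edge density can break the symmetry between the vertices, so that a typical graph resembles a block model. We analyze the global Kawasaki dynamics in such phases, for arbitrary subgraph statistics and parameters of either sign. Around a nondegenerate block maximizer, the conditional measure splits into exponentially many basins. We prove that the dynamics mixes in $O(n^2\log n)$ steps inside each basin. It first reaches another basin after $\exp\{(\Delta+o(1))n\}$ steps, where $\Delta$ is a barrier of an explicit one-vertex potential. For the conditional two star model beyond the replica symmetric threshold, we show that every maximizer has two or three blocks, and that all maximizers are nondegenerate for almost all parameters. For these parameters we find the exact exponential order of the mixing time from a typical start. We also show that the block sizes have bounded, discrete Gaussian fluctuations, so the joint central limit theorem for subgraph counts fails.

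\section{Introduction}

An ERGM weights a graph by a linear combination of its subgraph counts. We consider dense ERGMs with a fixed number of edges. Let $H_1,\dots,H_s$ be simple graphs without isolated vertices, let $\beta_1,\dots,\beta_s\in\R$, and let $p\in(0,1)$. On the set $\Omega_k$ of graphs with vertex set $[n]$ and $k=\lfloor p\binom n2\rfloor$ edges, define
\begin{equation}\label{eq:model}
\mu(x)\propto e^{\cH(x)},\qquad \cH(x)=n^2T(W_x),\qquad T(W)=\sum_i\beta_i\,t(H_i,W).
\end{equation}
Here $W_x$ is the graphon of $x$ and $t(H,W)$ is the homomorphism density. The \emph{conditional two star model} is the case $T(W)=\beta\int d_W^2$, where $d_W(u)=\int W(u,v)\dd v$. By large deviation theory \citep{CV,DL,KY}, a sample from $\mu$ is close in cut distance to a maximizer of
\begin{equation}\label{eq:var}
\cF(W)=T(W)-\frac12\iint I(W),\qquad I(u)=u\log u+(1-u)\log(1-u),
\end{equation}
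over the set $\mathcal W_p$ of graphons with edge density $p$.

Without conditioning, and with nonnegative interactions, all maximizers are constant \citep{CD}. That case is well understood. \citet{BBS} and \citet{BNN} proved fast and metastable mixing of the Glauber dynamics. Central limit theorems (CLTs) can be found in \citet{Fang25}, \citet{Win} and \citet{LLL}.

Conditioning produces new phases. \citet*{FLW} proved that the constant graphon is optimal in the conditional two star model exactly when
\[
\beta\le c_p:=\frac{\log(p/(1-p))}{2p-1},\qquad c_{1/2}:=2 .
\]
This is the replica symmetric region. They proved metastable fast mixing of the Kawasaki dynamics when $0\le\beta<c_p$ and $4\beta p(1-p)<1/2$. They asked how the dynamics mixes within basins, and moves between them, when $\beta>c_p$. They also asked for a theory of general conditional ERGMs, and for CLTs under the fixed-edge measure.

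Nonconstant optimizers are known to be block graphons in several constrained models \citep{KRRS17,KRRS18,NRS,RS}. For star constraints, \citet{KRRS17} obtained a uniform but nonexplicit bound on the number of blocks. These results concern the variational problem. We know of no earlier rigorous result on mixing times or limiting fluctuations in a nonconstant phase of an ERGM. Our first result treats all models \eqref{eq:model}.

\begin{theorem}[Theorems \ref{thm:basin} and \ref{thm:trans}, informal version]
Let $W$ be a nondegenerate maximizer of \eqref{eq:var} with $m\ge2$ blocks. Near $W$, the measure $\mu$ is carried by exponentially many disjoint basins, indexed by assignments of the vertices to the blocks. From every graph in a basin, the Kawasaki dynamics reaches the equilibrium of that basin in $O(n^2\log n)$ steps. From a typical graph, it first enters another basin after $\exp\{(\Delta_{\min}+o(1))n\}$ steps, with an explicit $\Delta_{\min}>0$.
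\end{theorem}

Nondegeneracy says that the necessary conditions for a maximum hold strictly. It involves no smallness or sign condition on the parameters. For the two star model we verify it and go further.

\begin{theorem}[Theorems \ref{thm:star} and \ref{thm:sizes}, informal version]
In the conditional two star model with $\beta>c_p$, every maximizer has two or three blocks. For almost every such $(p,\beta)$ there are finitely many maximizers, all nondegenerate. In the phase of each of them, the mixing time from a typical start is $\exp\{(\Delta_{\max}+o(1))n\}$, with an explicit $\Delta_{\max}$, and the block sizes have asymptotically a discrete Gaussian law of bounded width.
\end{theorem}

Thus $c_p$ is a threshold between polynomial and exponential mixing from typical starts. The last assertion also shows that a joint CLT for subgraph counts cannot hold in this phase (Corollary~\ref{cor:noclt}).

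We use the general plan of \citet{BBS}, \citet{BNN} and \citet{FLW}: a regular set has high probability, it traps the dynamics, and the dynamics contracts on it. Our cavity argument extends those of the last two papers, and our one-vertex potential extends the one in Appendix~C of \citet{FLW}. The contraction step is different, because Hamming couplings cannot exploit cancellations between interactions. We prove instead a local gradient estimate in the spirit of \citet{BE}. Related Bochner inequalities were used by \citet{BCDP} for conservative dynamics and by \citet{Wang} for weak dense interactions. The new point is to project the discrete gradient on the slice onto linear functions, and to measure the projection in a Lyapunov norm of the linearized dynamics. Linear stability is then enough.

The transition times combine the cavity argument with the entropy method of \citet{BDKY}. The bound of three blocks comes from total positivity of the logistic density. For the block sizes we use the Gaussian auxiliary field of \citet{PN}. The resulting law resembles that of the filling fractions in multi-cut random matrix ensembles \citep{BG}.

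Several questions remain. We verify nondegeneracy only for the two star model, and there only outside a null set of parameters. We expect that its maximizers always have two blocks when $\beta>c_p$, but we have not excluded three. We do not study the worst-case mixing time.

Section~\ref{sec:pre} gives the formal statements. Section~\ref{sec:main} deduces the mixing results from four lemmas, which are proved in Sections~\ref{sec:conf} and~\ref{sec:grad} and in Appendix~\ref{sec:cavity}. Sections~\ref{sec:star} and~\ref{sec:sizes} treat the two star model.

\section{Preliminaries and main results}\label{sec:pre}

Let $\cI=\binom{[n]}2$, $N=|\cI|$ and $\ell(s)=e^s/(1+e^s)$. We identify vectors in $\R^{\cI}$, and in particular graphs, with symmetric matrices with zero diagonal. Graphons at cut distance $d_\square=0$ are identified.

We run the global Kawasaki dynamics with a rate-one Poisson clock. When the clock rings, choose $e\in E_1(x)=\{e:x_e=1\}$ and $g\in E_0(x)=\{g:x_g=0\}$ uniformly. Let $y=x^{(e,g)}$ be the graph with $e$ deleted and $g$ added, and move to $y$ with probability $\alpha(x,y)=\ell(\cH(y)-\cH(x))$. We write $P$ for the kernel of one step, $P_t=e^{t(P-\mathrm{Id})}$, and $(X_t)$ for the chain. It is reversible for $\mu$.

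A \emph{block graphon} $W_{q,w}$ has $m$ blocks of positive masses $q_1,\dots,q_m$, and takes the value $w_{ab}\in(0,1)$ between blocks $a$ and $b$. We require the rows $w_a=(w_{ab})_b$ to be distinct. A new vertex joined to block $b$ with density $r_b$ has the energy
\[
T_\bullet(r)=\sum_i\beta_i\sum_{z\in\mathcal V(H_i)}\ \sum_{\chi:\mathcal V(H_i)\setminus\{z\}\to[m]}\ \prod_{y\ne z}q_{\chi(y)}\prod_{zy\in\mathcal E(H_i)}r_{\chi(y)}\prod_{yy'\in\mathcal E(H_i-z)}w_{\chi(y)\chi(y')} .
\]
Put $h_b(r)=q_b^{-1}\partial_bT_\bullet(r)$. If $W_{q,w}$ is a maximizer, the Lagrange condition gives $\lambda\in\R$ with $w_{ab}=\ell(h_b(w_a)+\lambda)$ for all $a,b$. The \emph{one-vertex potential} is
\[
V(r)=\sum_bq_b\{I(r_b)-\lambda r_b\}-T_\bullet(r)-\mathrm{const},\qquad r\in[0,1]^m,
\]
normalized by $\min V=0$.

\begin{definition}
A maximizer $W=W_{q,w}$ of \eqref{eq:var} is \emph{nondegenerate} if the following hold.
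\begin{itemize}
\item[(N1)] The zeros of $V$ are exactly $w_1,\dots,w_m$, and $\nabla^2V$ is positive definite at each of them.
\item[(N2)] For some $c>0$, we have $\cF(W_{q',w'})\le\cF(W)-c(|q'-q|^2+|w'-w|^2)$ whenever $(q',w')$ is close to $(q,w)$ and $W_{q',w'}\in\mathcal W_p$.
\item[(N3)] For some $\eta_0>0$, no other maximizer lies within cut distance $2\eta_0$ of $W$.
\end{itemize}
\end{definition}

The \emph{phase} of $W$ is $\mu_W=\mu(\,\cdot\mid d_\square(W_X,W)\le\eta_0)$. By \citet[Theorem~1.1]{DL}, the uniform law on $\Omega_k$ satisfies a large deviation principle with speed $n^2$ and rate $\frac12\iint I(W')-\frac12I(p)$ on $\mathcal W_p$. Since $T$ is continuous, Varadhan's lemma gives, for each fixed $0<\eta\le\eta_0$,
\begin{equation}\label{eq:ldp}
\mu\bigl(d_\square(W_X,W)\le\eta\bigr)=e^{-o(n^2)},\qquad
\mu\bigl(\eta\le d_\square(W_X,W)\le2\eta_0\bigr)\le e^{-cn^2}.
\end{equation}
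If $W$ is the only maximizer, then likewise $\TV(\mu_W,\mu)\le e^{-cn^2}$.

For a labeling $\sigma:[n]\to[m]$, let $S_a=\sigma^{-1}(a)$, $n_a=|S_a|$ and $w^\sigma_{uv}=w_{\sigma(u)\sigma(v)}$. Call $\sigma$ \emph{$\eta$-balanced} if $|n_a/n-q_a|\le\eta$ for all $a$. The \emph{profile} of a vertex $v$ is $r_v^\sigma(x)=(n_b^{-1}\sum_{u\in S_b}x_{uv})_{b\in[m]}$. For $U\in\R^\cI$, set
\[
\|U\|_\square=\frac1{n^2}\max_{S,S'\subseteq[n]}\Bigl|\sum_{S\times S'}U_{uv}\Bigr|,\qquad
\|U\|_\sigma=\|U\|_\square\vee\max_{v,b}\frac1n\Bigl|\sum_{u\in S_b}U_{uv}\Bigr|,
\]
and define
\[
\square_\sigma(\eta)=\{x\in\Omega_k:\|x-w^\sigma\|_\square\le\eta\},\qquad
\Gamma_\sigma(\eta)=\{x\in\Omega_k:\|x-w^\sigma\|_\sigma\le\eta\}.
\]
Given $\eps>0$, a \emph{basin} is a set $\Gamma_\sigma=\Gamma_\sigma(\eps)$ with $\sigma$ an $\eps^2$-balanced labeling. Its equilibrium is $\pi_\sigma=\mu(\,\cdot\mid\Gamma_\sigma)$.

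\begin{theorem}\label{thm:basin}
Let $W$ be a nondegenerate maximizer of \eqref{eq:var}. For every sufficiently small $\eps>0$ there are $c,C>0$ such that the following hold for all large $n$.

\smallskip\noindent\textup{(i)} Any two basins are equal or disjoint, and the union of all basins has $\mu_W$-measure at least $1-e^{-cn}$. If $m\ge2$, each basin has $\mu_W$-measure at most $e^{-cn}$.

\smallskip\noindent\textup{(ii)} For every basin $\Gamma_\sigma$, every $x\in\Gamma_\sigma$ and every $\delta\in[e^{-cn},1]$,
\[
\TV\bigl(P_t(x,\cdot),\pi_\sigma\bigr)\le\delta\qquad\text{whenever }\ Cn^2\log(n/\delta)\le t\le e^{cn}.
\]
\end{theorem}

Let $\Delta_{ab}$ be the infimum, over continuous paths from $w_a$ to $w_b$ in $[0,1]^m$, of the maximum of $V$ along the path. For $m\ge2$, let $\Delta_{\min}$ and $\Delta_{\max}$ be the smallest and the largest $\Delta_{ab}$ with $a\ne b$. They are positive by (N1), and they coincide when $m=2$.

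\begin{theorem}\label{thm:trans}
In the setting of Theorem~\ref{thm:basin}, let $m\ge2$ and $X_0\sim\mu_W$.

\smallskip\noindent\textup{(i)} The first time $\tau$ at which $X_t$ lies in a basin not containing $X_0$ satisfies $n^{-1}\log\tau\to\Delta_{\min}$ in probability.

\smallskip\noindent\textup{(ii)} For $\theta>0$ and $t=e^{(\Delta_{\max}-\theta)n}$, we have $\TV(P_t(X_0,\cdot),\mu_W)\to1$ in probability.
\end{theorem}

We now specialize to the two star model. Put $\kappa=1/(2\beta)$ and $\Lambda(s)=\log(1+e^s)$.

\begin{theorem}\label{thm:star}
Consider the conditional two star model with $\beta>c_p$.

\smallskip\noindent\textup{(i)} Every maximizer is a block graphon with $m\in\{2,3\}$. It has the form $w_{ab}=\ell(\phi_a+\phi_b+\lambda)$, where $\phi_a=2\beta\sum_bq_bw_{ab}$ and $\phi_1<\dots<\phi_m$. For $a<b$,
\[
\Delta_{ab}=\max_{\phi_a\le s\le\phi_b}\psi(s),\qquad
\psi(s)=\frac{\kappa s^2}2-\sum_jq_j\Lambda(s+\phi_j+\lambda)-\mathrm{const},\qquad\min\psi=0 .
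\]

\noindent\textup{(ii)} For Lebesgue almost every $(p,\beta)$ with $\beta>c_p$, there are finitely many maximizers and all of them are nondegenerate.
\end{theorem}

The blocks of these maximizers have distinct degrees, so a basin determines its labeling.

\begin{theorem}\label{thm:sizes}
Let $W$ be a nondegenerate maximizer of the conditional two star model with $\beta>c_p$, and let $X_0\sim\mu_W$.

\smallskip\noindent\textup{(i)} There are a positive definite quadratic form $\mathsf K$ on $\{z\in\R^m:\sum z_a=0\}$ and a vector $\zeta$ in this space with the following property. The law of the block sizes $\mathbf n=(n_a)$ of the basin of $X_0$ is within $o(1)$, in total variation, of the law on $\{\mathbf n\in\mathbb Z^m:\sum n_a=n\}$ with weights
\[
\exp\Bigl\{-\tfrac12\mathsf K(\mathbf n-nq-\zeta)\Bigr\}.
\]

\noindent\textup{(ii)} For $\theta>0$ and $t=e^{(\Delta_{\max}+\theta)n}$, we have $\TV(P_t(X_0,\cdot),\mu_W)\to0$ in probability.
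\end{theorem}

\begin{corollary}\label{cor:noclt}
In the setting of Theorem~\ref{thm:sizes}, there is a fixed linear combination of the star densities $t(K_{1,j},W_{X_0})$, $1\le j\le8$, that has no nondegenerate normal limit under any centering and scaling, along any subsequence.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:basin} allows $m=1$. For the two star model with $0\le\beta<c_p$ we have $V(r)=D(r\|p)-\beta(r-p)^2$, where $D$ is the binary relative entropy. The constant graphon is then nondegenerate by Proposition~1.1 and Lemma~3.1 of \citet{FLW}. So their condition $4\beta p(1-p)<1/2$ is not needed for metastable mixing from the set $\Gamma_\sigma$.
\end{remark}

\section{Proof of main results}\label{sec:main}

Fix a nondegenerate maximizer $W$. Constants $c,C$ depend only on the model and on $W$, unless a subscript shows otherwise. The one exception is that $c$ in $e^{\pm cn}$ and $e^{-cn^2}$ may also depend on the small parameters $\eps,\eta,\theta$. These are always taken sufficiently small, and $n$ is large in terms of them.

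We need four lemmas. A \emph{symmetry} is a permutation of $[m]$ that preserves $q$ and $w$. Composing $\sigma$ with a symmetry does not change $\Gamma_\sigma$.

\begin{lemma}[Labels]\label{lem:labels}
\textup{(a)} If $x\in\Omega_k$ and $d_\square(W_x,W)\le\eta$, then $x\in\square_\sigma(C\eta)$ for some $C\eta$-balanced $\sigma$.

\noindent\textup{(b)} Suppose that $\sigma,\sigma'$ are $\eta$-balanced and $\square_\sigma(2\eta)\cap\square_{\sigma'}(2\eta)\ne\varnothing$. Then, up to a symmetry, $\sigma$ and $\sigma'$ differ on at most $C\eta n$ vertices. In particular, a graph lies in $\square_\sigma(2\eta)$ for at most $e^{C\sqrt\eta\,n}$ such labelings.
\end{lemma}

\begin{lemma}[Switching paths]\label{lem:switch}
Fix $K\ge1$. Let $\sigma$ be $\eta$-balanced and let $v\in[n]$. Let $r^0,\dots,r^l$, with $l\le Kn$, be possible profiles of $v$, each obtained from the previous one by adding or deleting one edge at $v$. From each $x\in\square_\sigma(\eta)$ with $r_v^\sigma(x)=r^0$ there starts a random path $\xi_0=x,\xi_1,\dots,\xi_l$ of single exchanges in $\square_\sigma(2\eta)$, with $r_v^\sigma(\xi_j)=r^j$, such that for all $j$ and $y$,
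\begin{equation}\label{eq:switch}
\sum_x\mu(x)\,\mathbb P_x(\xi_j=y)\le e^{n\{V(r^j)-V(r^0)\}+C_K\eta n}\mu(y).
\end{equation}
With probability at least $1/2$, at most $\eta n$ pairs are changed at each vertex other than $v$.
\end{lemma}

\begin{lemma}[Confinement]\label{lem:conf}
There is $C_0$ such that the following holds for all small $\eps$. If $\sigma$ is $\eps^2$-balanced and $X_0\in\Gamma_\sigma(\eps)$, then with probability at least $1-e^{-cn}$,
\[
X_t\in\Gamma_\sigma(C_0\eps)\ \text{ for all }t\le e^{cn},\qquad X_t\in\Gamma_\sigma(\eps)\ \text{ for all }C_0n^2\le t\le e^{cn}.
\]
\end{lemma}

For the last lemma we speed up time by the factor $k(N-k)/N\asymp n^2$. The generator becomes
\[
Lf(x)=\frac1N\sum_{\omega\in E_1(x)\times E_0(x)}\alpha(x,x^\omega)\{f(x^\omega)-f(x)\}.
\]
A quadratic form and its symmetric bilinear form are denoted by the same letter.

\begin{lemma}[Gradient contraction]\label{lem:grad}
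There is $\eps_1>0$ such that, for each $\eps_1$-balanced $\sigma$, there are quadratic forms $\Phi_x$, $x\in\Omega_k$, on functions $f:\Omega_k\to\R$ with
\[
\Phi_x(f)\asymp\frac1N\sum_\omega\{f(x^\omega)-f(x)\}^2
\]
uniformly in $x$ and $f$, and with
\[
L[\Phi_\cdot(f)](x)-2\Phi_x(f,Lf)\ge c\,\Phi_x(f)\qquad\text{for all }x\in\Gamma_\sigma(\eps_1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:basin}]
\step{Step 1: a tail bound for the profiles.}
Apply Lemma~\ref{lem:switch} to a sequence that leads from a profile $r$ to within $C/n$ of $w_1$, and sum \eqref{eq:switch} over $y$. This gives
\[
\mu\bigl(\square_\sigma(\eta)\cap\{r_v^\sigma=r\}\bigr)\le e^{-nV(r)+C\eta n}\mu(\square_\sigma(2\eta)).
\]
The set $\square_\sigma(2\eta)$ lies in the ball that defines $\mu_W$. Sum over $\sigma$, $v$ and $r$, and use Lemma~\ref{lem:labels}(b). For $u>0$ we obtain
\begin{equation}\label{eq:tail}
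\mu_W\bigl(X\in\square_\sigma(\eta)\text{ and }V(r_v^\sigma(X))\ge u\text{ for some $\eta$-balanced $\sigma$ and some }v\bigr)\le e^{-n(u-C\sqrt\eta)}.
\end{equation}

\step{Step 2: the basins.}
Choose $u>0$ so that every point of $\{V<u\}$ is within $\eps/2$ of a row of $w$. Then choose $\eta$ small in terms of $u$ and $\eps$. By \eqref{eq:ldp}, Lemma~\ref{lem:labels}(a) and \eqref{eq:tail}, the following holds with $\mu_W$-probability at least $1-e^{-cn}$: $X\in\square_\sigma(\eta)$ for an $\eta$-balanced $\sigma$, and each $r^\sigma_v(X)$ is within $\eps/2$ of some row $w_{\sigma'(v)}$. The cut norm bound gives $\sum_v|r_v^\sigma-w_{\sigma(v)}|\le C\eta n$. Hence $\sigma'$ differs from $\sigma$ on at most $C\eta n$ vertices. It follows that $\sigma'$ is $\eps^2$-balanced and $X\in\Gamma_{\sigma'}$.

If $x\in\Gamma_\sigma\cap\Gamma_{\sigma'}$, then Lemma~\ref{lem:labels}(b) gives $|r_v^\sigma(x)-r_v^{\sigma'}(x)|\le C\eps$ for all $v$, after a symmetry. The rows of $w$ are distinct, so $\sigma=\sigma'$. If $m\ge2$, permuting the vertices turns one basin into at least $e^{cn}$ disjoint basins of equal measure. This proves (i).

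\step{Step 3: neighboring initial states.}
Let $z\in\Gamma_\sigma(2\eps)$ and $|f|\le1$. Run the sped-up chain from $z$. By Lemma~\ref{lem:grad}, the process $e^{-cu}\Phi_{X_u}(e^{(s-u)L}f)$, $0\le u\le s$, stopped on leaving $\Gamma_\sigma(\eps_1)$, is a submartingale. Moreover $\Phi\le CN$ on functions bounded by one. Lemma~\ref{lem:conf} therefore gives $\Phi_z(e^{sL}f)\le CN(e^{-cs}+e^{-cn})$ for $s\le e^{cn}$. In the original time scale, every exchange $\omega$ satisfies
\begin{equation}\label{eq:nbr}
\TV\bigl(P_t(z,\cdot),P_t(z^\omega,\cdot)\bigr)\le Cn^2\bigl(e^{-ct/n^2}+e^{-cn}\bigr),\qquad t\le e^{cn}.
\end{equation}

\step{Step 4: connecting two graphs in a basin.}
Let $x,y\in\Gamma_\sigma$. Match $E_1(x)\setminus E_1(y)$ with $E_1(y)\setminus E_1(x)$, and perform these exchanges at independent uniform times in $[0,1]$. The mean at time $u$ is $(1-u)x+uy$. Each sum in the definition of $\|\cdot\|_\sigma$ evolves as a combination of at most four empirical distribution functions. We apply the Dvoretzky--Kiefer--Wolfowitz inequality. Each of the $4^n$ normalized cut sums stays within $\eps$ of its mean except with probability $e^{-cn^2}$, and each normalized row sum does so except with probability $e^{-cn}$. Hence some path of at most $N$ exchanges joins $x$ to $y$ inside $\Gamma_\sigma(2\eps)$. By \eqref{eq:nbr},
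\[
\TV\bigl(P_t(x,\cdot),\pi_\sigma P_t\bigr)\le Cn^4\bigl(e^{-ct/n^2}+e^{-cn}\bigr).
\]
Stationarity of $\mu$ gives $\pi_\sigma P_t\le\pi_\sigma$ pointwise on $\Gamma_\sigma$. Thus, for $C_0n^2\le t\le e^{cn}$, Lemma~\ref{lem:conf} gives $\TV(\pi_\sigma P_t,\pi_\sigma)=\pi_\sigma P_t(\Gamma_\sigma^c)\le e^{-cn}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By \eqref{eq:ldp} and stationarity of $\mu$, the chain started from $\mu_W$ leaves the ball defining $\mu_W$ before time $e^{O(n)}$ with probability at most $e^{-cn^2}$. We may therefore reject all moves out of that ball, and we keep the notation $P$ for the resulting kernel. It is reversible for $\mu_W$ and invariant under permutations of the vertices. By Lemma~\ref{lem:conf}, it still satisfies Theorem~\ref{thm:basin}(ii).

\step{Step 1: lower bounds.}
Let $\Delta\in\{\Delta_{\min},\Delta_{\max}\}$, and call the connected components of $\{V<\Delta\}$ \emph{wells}. Two rows $w_a,w_b$ share a well exactly when $\Delta_{ab}<\Delta$. Call a graph \emph{good} if it lies in $\square_\sigma(\eta)$ for some $\eta$-balanced $\sigma$, and $V(r_v^\sigma)\le\Delta-\theta/2$ for every such $\sigma$ and every $v$. By \eqref{eq:tail} and stationarity, with probability $1-o(1)$ the chain visits only good graphs up to time $e^{(\Delta-\theta)n}$.

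On this event choose a labeling for each state visited. By Lemma~\ref{lem:labels}(b), we can do so with consecutive labelings differing on at most $C\eta n$ vertices. Each profile then moves by at most $C\eta$ per step and stays in $\{V\le\Delta-\theta/2\}$. For small $\eta$, it never changes its well. Suppose that $X_0\in\Gamma_\sigma$ and that the chain visits $\Gamma_{\sigma'}$ during this time. Using Lemma~\ref{lem:labels}(b) at both ends, we get, up to a symmetry,
\[
\Delta_{\sigma(v)\sigma'(v)}<\Delta\qquad\text{for all }v.
\]
For $\Delta=\Delta_{\min}$ this forces $\sigma'=\sigma$, which is the lower bound in (i). For $\Delta=\Delta_{\max}$ the rows occupy at least two wells, and the condition prescribes the set of vertices in each well. By exchangeability, the basins satisfying it have total measure at most $e^{-cn}$. Since $X_t$ lies in some basin with probability $1-o(1)$, this proves (ii).

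\step{Step 2: an entropy bound.}
Let $\varrho_t(y,y')=\TV(P_t(y,\cdot),P_t(y',\cdot))$. The $\mu_W$-average of the Shannon entropy of $P_t(y,\cdot)$ lies in $[0,N\log2]$. By reversibility, its time derivative is
\[
\frac12\sum_{y,y',z}\mu_W(y)P(y,y')\{P_t(y,z)-P_t(y',z)\}\log\frac{P_t(y,z)}{P_t(y',z)} .
\]
Use Pinsker's inequality, and integrate in time. Since $\varrho_t$ is nonincreasing in $t$, we get
\begin{equation}\label{eq:ent}
\sum_{y,y'}\mu_W(y)P(y,y')\varrho_t(y,y')^2\le N/t .
\end{equation}

\step{Step 3: changing one label.}
Fix $a\ne b$ and $t\ge e^{(\Delta_{ab}+\theta)n}$. Choose a polygonal path from $w_a$ to $w_b$ on which $V\le\Delta_{ab}+\theta/8$, and then choose $\eta$ small. Let $\sigma$ be $\eta$-balanced with sizes $\mathbf n$. Let $\sigma'$ be obtained by changing the label of one vertex $v$ from $a$ to $b$. By permutation invariance, $\delta_{\mathbf n}=\TV(\pi_\sigma P_t,\pi_{\sigma'}P_t)$ depends only on $\mathbf n$, $a$ and $b$.

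For $x\in\Gamma_\sigma(\eta)$, apply Lemma~\ref{lem:switch} along a discretization of the path that starts at $r_v^\sigma(x)$. With probability at least $1/2$ we have $\xi_l\in\Gamma_{\sigma'}$. In that case Theorem~\ref{thm:basin}(ii) and the Markov property give
\[
(\delta_{\mathbf n}-2e^{-cn})_+^2\le\varrho_t(\xi_0,\xi_l)^2\le l\sum_{j<l}\varrho_t(\xi_j,\xi_{j+1})^2 .
\]
There are polynomially many initial profiles, and $P(y,y')\ge cN^{-2}$ for every exchange on the path. Hence \eqref{eq:switch} yields
\[
\mu_W(\Gamma_\sigma(\eta))\,(\delta_{\mathbf n}-2e^{-cn})_+^2
\le e^{(\Delta_{ab}+\theta/2)n}\sum_{y\in\square_\sigma(2\eta)}\sum_{y'}\mu_W(y)P(y,y')\varrho_t(y,y')^2 .
\]
Call $\mathbf n$ \emph{likely} if $\sum_\sigma\mu_W(\Gamma_\sigma(\eta))\ge n^{-m}$, the sum being over labelings with sizes $\mathbf n$. Sum the last display over these labelings, and use Lemma~\ref{lem:labels}(b) and \eqref{eq:ent}. We obtain
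\begin{equation}\label{eq:flip}
\TV(\pi_\sigma P_t,\pi_{\sigma'}P_t)\le e^{-cn}\qquad\text{if the sizes of $\sigma$ are likely.}
\end{equation}
By Theorem~\ref{thm:basin}(i) with radius $\eta$, the basin $\Gamma_\sigma$ of $X_0$ has likely sizes with probability $1-o(1)$.

\step{Step 4: the upper bound in (i).}
Take $a,b$ with $\Delta_{ab}=\Delta_{\min}$, and $t=e^{(\Delta_{\min}+\theta)n}$. Let $\tilde\sigma$ arise from $\sigma$ by swapping the labels of a vertex in $S_a$ and a vertex in $S_b$. Giving both vertices the label $b$ produces a common neighbor of $\sigma$ and $\tilde\sigma$. So, for likely sizes, \eqref{eq:flip} and permutation invariance give
\[
\pi_\sigma P_t(\Gamma_{\tilde\sigma})\ge\pi_{\tilde\sigma}P_t(\Gamma_{\tilde\sigma})-2e^{-cn}=\pi_\sigma P_t(\Gamma_\sigma)-2e^{-cn}.
\]
The $n_an_b$ basins $\Gamma_{\tilde\sigma}$ are disjoint, so $\pi_\sigma P_t(\Gamma_\sigma)=O(n^{-2})$. Thus, with probability $1-o(1)$, $X_t$ lies in a basin other than that of $X_0$, and $\tau\le t$.
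\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}(ii), given (i)]
We continue with the restricted chain. Fix $K$. By (i), every size vector within a bounded distance of $nq$ is likely when $n$ is large. Any two labelings with $|\mathbf n-nq|\le K$ are joined by $O(n)$ label changes through such size vectors. By \eqref{eq:flip}, the corresponding laws $\pi_\sigma P_t$ agree up to $o(1)$. By (i) again, $\mu_W=\mu_WP_t$ is a mixture of these laws, up to an error that vanishes as $n\to\infty$ and then $K\to\infty$. Theorem~\ref{thm:basin}(ii) allows us to replace $\pi_\sigma P_t$ by $P_t(x,\cdot)$ for any $x\in\Gamma_\sigma$.
\end{proof}

\section{Confinement estimates and proof of Lemma~\ref{lem:conf}}\label{sec:conf}

Extend $\cH$ to a multi-affine function on $\R^\cI$. Let $h(y)$ be its gradient and $J(y)$ its Hessian. For $y$ with bounded entries, a derivative of $\cH$ in distinct pairs that cover $j$ vertices is $O(n^{2-j})$. Thus $h_e=O(1)$ and $J_{ee}=0$. Also $J_{eg}=O(1/n)$ for adjacent pairs, and $J_{eg}=O(1/n^2)$ for disjoint pairs.

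Fix an $\eta$-balanced $\sigma$. Write $r_v=r_v^\sigma(x)$, $J^\sigma=J(w^\sigma)$ and $h^\sigma_{uv}=h_{\sigma(u)}(w_{\sigma(v)})$. Then $w^\sigma_e=\ell(h^\sigma_e+\lambda)$ and $h_e(w^\sigma)=h_e^\sigma+O(\eta)$. We write $\|\cdot\|$ for Euclidean and operator norms, and
\[
|U|_1=n^{-2}\sum_{u,v}|U_{uv}|,\qquad|U|_{\rm row}=\max_v\,n^{-1}\sum_u|U_{uv}| .
\]

\begin{lemma}\label{lem:local}
Let $x$ be a graph and $\delta=\|x-w^\sigma\|_\square+\eta$. Let $x\setminus v$ denote $x$ with the edges at $v$ deleted. For every $v$, and all $y,y'\in\R^\cI$ with bounded entries,
\begin{itemize}
\item[\textup{(a)}] $\cH(x)-\cH(x\setminus v)=nT_\bullet(r_v)+O(n\delta)$;
\item[\textup{(b)}] $n^{-1}\sum_{u\ne v}|h_{uv}(x)-h_{\sigma(u)}(r_v)|\le C\delta$;
\item[\textup{(c)}] $|h(y)-h(y')|_1\le C(\|y-y'\|_\square+1/n)$;
\item[\textup{(d)}] $\|J(x)-J^\sigma\|\le C(\|x-w^\sigma\|_\sigma+1/n)^{1/2}$.
\end{itemize}
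\end{lemma}

\begin{proof}
This is the usual counting argument. After normalization, and up to $O(1/n)$, each quantity is a combination of averages of products of entries over the edges of a simple graph. We remove absolute values by inserting signs, indexed by $u$ in (b) and by the differentiated pair in (c). Suppose that both endpoints of a factor are averaged over. Every other factor or sign depends on at most one of these endpoints. So replacing this factor by the corresponding entry of another matrix costs at most a constant times the cut norm of the difference. This proves (c). For (a) and (b), replace every factor not involving $v$ by $w^\sigma$. The remaining factors $x_{vz}$ are then averaged over label classes, which produces $r_v$.

For (d), consider the kernel $n(J(x)-J^\sigma)_{vu,vz}$ in $(u,z)$, for fixed $v$, and the kernel $n^2(J(x)-J^\sigma)_{eg}$ on disjoint pairs. The same replacements show that their averages against products of two bounded test functions are $O(\|x-w^\sigma\|_\sigma+1/n)$. These kernels are bounded, so Riesz--Thorin interpolation bounds their $L^2$ operator norms by the square root of this quantity. Each pair contains only two vertices $v$, and (d) follows.
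\end{proof}

Let $\cR$ be the space of vectors $U_{uv}=\xi_{u,\sigma(v)}+\xi_{v,\sigma(u)}$ with $\xi\in\R^{n\times m}$. It is the orthogonal sum of two subspaces: $\cR_0$ consists of the block-constant vectors, and $\cR_1$ is given by the conditions $\sum_{v\in S_a}\xi_{v,b}=0$. One can always choose $\xi$ with $n\|\xi\|^2\asymp\|U\|^2$. The complement $\cR_2=\cR^\perp$ consists of the vectors whose sums $\sum_{u\in S_b}U_{uv}$ all vanish. Let $\Pi$ be the orthogonal projection onto $\cR$, and set
\[
\mathsf H=\operatorname{diag}\Bigl(\frac1{w^\sigma_e(1-w^\sigma_e)}\Bigr)-J^\sigma .
\]
Call an $\cI\times\cI$ matrix \emph{invariant} if it commutes with all label-preserving permutations of the vertices.

\begin{lemma}\label{lem:inv}
An invariant matrix $B$ preserves $\cR_0,\cR_1,\cR_2$ and satisfies $\|BU\|_\square\le C\|B\|\,\|U\|_\square$. Moreover $\|J^\sigma-\Pi J^\sigma\Pi\|\le C/n$, and $\langle U,\mathsf HU\rangle\ge c\|U\|^2$ for all $U\perp\one$.
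\end{lemma}

\begin{proof}
An entry of $B$ at adjacent pairs fills a constant square submatrix of side at least $cn$, so it is $O(\|B\|/n)$. Similarly, an entry at disjoint pairs is $O(\|B\|/n^2)$. Therefore
\begin{equation}\label{eq:inv}
(BU)_{uv}=\gamma_{uv}U_{uv}+\xi_{u,\sigma(v)}+\xi_{v,\sigma(u)} .
\end{equation}
Here $\gamma_e=B_{ee}+O(\|B\|/n)$ is block-constant. Each $\xi_{v,b}$ is a combination, with coefficients $O(\|B\|)$, of the sums $n^{-1}\sum_{z\in S_a}U_{vz}$ and $n^{-2}\sum_{S_a\times S_{a'}}U$. Applying \eqref{eq:inv} to $B$, $B^{\mathsf T}$ and $J^\sigma$ proves all assertions but the last.

It remains to check positivity on each subspace. On $\cR_2$ it holds because $J^\sigma=O(1/n)$ there. On $\cR_1$, direct expansion gives
\[
\langle U,\mathsf HU\rangle=n\sum_v\bigl\langle\xi_v,\nabla^2V(w_{\sigma(v)})\xi_v\bigr\rangle+O(\eta)\|U\|^2,
\]
and (N1) applies. On $\cR_0\cap\one^\perp$, the form equals $-n^2\partial_s^2\cF(W_{q,w+sU})|_{s=0}+O(\eta)\|U\|^2$. The direction $U$ preserves the density of $W_{q,w}$ up to a relative error $O(\eta)$, so (N2) applies.
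\end{proof}

The drift of the sped-up chain is $Lx_e=F_e(x,h(x))+O(1/n)$, where
\[
F_e(y,h)=\frac1N\sum_g\bigl\{(1-y_e)y_g\,\ell(h_e-h_g)-y_e(1-y_g)\,\ell(h_g-h_e)\bigr\}.
\]
At $(w^\sigma,h^\sigma)$ the two terms in braces have a common value $\mathsf m_{eg}=\mathsf m_{ge}\asymp1$. Define the Laplacian $(\cM U)_e=N^{-1}\sum_g\mathsf m_{eg}(U_e-U_g)$. It vanishes on $\one$ and is comparable to the identity on $\one^\perp$. Differentiating at $(w^\sigma,h^\sigma)$ gives
\begin{equation}\label{eq:A}
A:=\partial_yF+(\partial_hF)J^\sigma=-\cM\mathsf H .
\end{equation}
Along $\dot U=AU$ in $\one^\perp$ we have $\frac{\mathrm d}{\mathrm dt}\langle U,\cM^{-1}U\rangle=-2\langle U,\mathsf HU\rangle$. Lemma~\ref{lem:inv} gives exponential decay in the Euclidean norm, and then
\begin{equation}\label{eq:stable}
\|e^{tA}U\|_\square\le Ce^{-ct}\|U\|_\square,\qquad U\perp\one .
\end{equation}

We also need a cruder form of the drift. Put
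\[
\varphi^+(s)=\frac1N\sum_gw_g^\sigma\,\ell(s-h_g^\sigma),\qquad\varphi^-(s)=\frac1N\sum_g(1-w_g^\sigma)\,\ell(h_g^\sigma-s).
\]
Then $\varphi^+(s)=e^{s+\lambda}\varphi^-(s)$. By Lemma~\ref{lem:local}(c), uniformly in $e$,
\begin{equation}\label{eq:drift}
Lx_e=(1-x_e)\varphi^+(h_e(x))-x_e\varphi^-(h_e(x))+O(\|x-w^\sigma\|_\square+\eta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
Take $\eta=\eps^2$. We follow the sped-up chain on $[0,2t_0]$, where the constant $t_0$ is chosen at the end. Let $Y_t=X_t-w^\sigma$. We write $O^*$ for a quantity bounded by $C\eps e^{-ct}+C_{t_0}\eps^2$, with $c$ and $C$ independent of $t_0$ and $\eps$.

\step{Step 1: the noise and a crude bound.}
Let $M_t=X_t-X_0-\int_0^tLX_s\dd s$. A cut sum of $X_t$ has bounded jumps at rate $O(n^2)$, and a row sum has bounded jumps at rate $O(n)$. By Bernstein's inequality for martingales and a union bound, $\sup_{t\le2t_0}\|M_t\|_\sigma\le\eps^2$ with probability at least $1-e^{-cn}$. We work on this event.

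Let $\gamma_e=\varphi^+(h_e^\sigma)+\varphi^-(h_e^\sigma)$. This vector is block-constant and bounded below. By \eqref{eq:drift} and Lemma~\ref{lem:local}(b), we have $LX_t=-\gamma Y_t+E_t$, with products taken entrywise and $|E_t|_{\rm row}\le C(\|Y_t\|_\sigma+\eps^2)$. Variation of constants gives $Y_t=Z_t+U_t$, where
\[
Z_t=e^{-\gamma t}Y_0+M_t-\int_0^t\gamma e^{-\gamma(t-s)}M_s\dd s,\qquad U_t=\int_0^te^{-\gamma(t-s)}E_s\dd s .
\]
Both have bounded entries, and $\|Z_t\|_\sigma=O^*$. Since $\|U\|_\sigma\le|U|_{\rm row}$, Gronwall's inequality gives
\begin{equation}\label{eq:crude}
\|Y_t\|_\sigma+|U_t|_{\rm row}\le C_{t_0}\eps .
\end{equation}

\step{Step 2: decay in the cut norm.}
With errors measured in $|\cdot|_1$, we have
\[
h(X_t)=h(w^\sigma+U_t)+O^*=h^\sigma+J^\sigma U_t+O^*=h^\sigma+J^\sigma Y_t+O^* .
\]
The first equality is Lemma~\ref{lem:local}(c). For the second, the monomials with two or more factors $U_t$ contribute $O(|U_t|_{\rm row}^2)$. The third follows from \eqref{eq:inv} applied to $J^\sigma Z_t$.

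Put $\zeta=J^\sigma Y_t$. By \eqref{eq:inv} and \eqref{eq:crude}, $\zeta_{uv}=\xi_{u,\sigma(v)}+\xi_{v,\sigma(u)}+O(1/n)$ with $\max|\xi|\le C_{t_0}\eps$. Hence the entrywise product satisfies $\|Y_t\zeta\|_\square\le C_{t_0}\eps^2$. Expand $F(w^\sigma+Y_t,h^\sigma+\zeta)$ to first order in $\zeta$; the error is at most $C_{t_0}\eps^2$. The linear terms give $AY_t$. Every other term has the form $N^{-1}\sum_g\mathsf c_{eg}u_eu'_g$. Here $\mathsf c_{eg}$ is bounded and depends only on the labels, and $u,u'\in\{\one,Y_t,\zeta,Y_t\zeta\}$ have total degree at least two. The cut norm of such a term is at most $C\|u\|_\square\|u'\|_\square\le C_{t_0}\eps^2$. Therefore
\[
\|LX_t-AY_t\|_\square=O^* .
\]
The average of the entries of $Y_t$ is constant in time and is $O(\eps^2)$. Project onto $\one^\perp$, and use variation of constants with \eqref{eq:stable}. This gives $\|Y_t\|_\square=O^*$.

\step{Step 3: decay of the profiles.}
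By \eqref{eq:drift}, Lemma~\ref{lem:local}(b) and Step 2, the drift of $r_v$ is $\Psi(r_v)+O^*$, where
\[
\Psi_b(r)=(1-r_b)\varphi^+(h_b(r))-r_b\varphi^-(h_b(r))=r_b\,\varphi^-(h_b(r))\bigl(e^{-\partial_bV(r)/q_b}-1\bigr).
\]
Thus $\Psi(w_a)=0$. The Jacobian of $\Psi$ at $w_a$ is a positive diagonal matrix times $-\nabla^2V(w_a)$, so it is stable by (N1). The quadratic remainder is at most $C_{t_0}\eps^2$ by \eqref{eq:crude}. Variation of constants gives $|r_v-w_{\sigma(v)}|=O^*$ for all $v$.

\step{Step 4: iteration.}
We have shown that $\|Y_t\|_\sigma\le C\eps e^{-ct}+C_{t_0}\eps^2$ on $[0,2t_0]$. Choose $t_0$ with $Ce^{-ct_0}\le1/2$, and require $C_{t_0}\eps\le1/2$. The chain then stays in $\Gamma_\sigma((C+1)\eps)$ on $[0,2t_0]$, and in $\Gamma_\sigma(\eps)$ on $[t_0,2t_0]$. Restart at the times $t_0,2t_0,\dots$ and take a union bound.
\end{proof}

\section{Gradient estimates and proof of Lemma~\ref{lem:grad}}\label{sec:grad}

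Fix $x\in\Omega_k$, and write $\alpha_\omega=\alpha(x,x^\omega)\asymp1$. For arrays indexed by the exchanges $\omega=(e,g)\in E_1(x)\times E_0(x)$, we use the norm $|\va|^2=N^{-1}\sum_\omega\va_\omega^2$ and the corresponding inner product. For $\vb\in\R^\cI$, let $(\nabla\vb)_{eg}=\vb_g-\vb_e$. The nonzero Laplacian eigenvalues of the complete bipartite graph on $E_1\cup E_0$ are $k$, $N-k$ and $N$. Hence $|\nabla\vb|\asymp\|\vb\|$ for $\vb\perp\one$.

Let $\nabla^+\va$ be the vector $\vb\perp\one$ that minimizes $|\va-\nabla\vb|$. Then $\|\nabla^+\va\|\le C|\va|$. An entry of $\nabla\nabla^+\va$ is the row mean plus the column mean minus the overall mean of $\va$.

Call $(e,g)$ and $(e',g')$ \emph{compatible} if $e\ne e'$ and $g\ne g'$. Given $f$, define at the point $x$
\begin{gather*}
\va_\omega=f(x^\omega)-f(x),\qquad\vb=\nabla^+\va,\qquad\ve=\va-\nabla\vb,\\
\vd_{\omega\omega'}=f(x^{\omega\omega'})-f(x^\omega)-f(x^{\omega'})+f(x)\quad\text{for compatible }\omega,\omega',
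\end{gather*}
and $\vd_{\omega\omega'}=0$ otherwise. Let $\vd_\omega$ be the array $(\vd_{\omega\omega'})_{\omega'}$, and put
\[
\Theta^2=\frac1N\sum_\omega|\vd_\omega|^2,\qquad\bar\vd=\frac1N\sum_\omega\alpha_\omega\vd_\omega .
\]
We write $\va[Lf]$ and $\vb[Lf]$ for the objects built from $Lf$.

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
\step{Step 1: the gradient is nearly additive.}
The residual $\ve_{eg}$ is the average over $(e',g')$ of
\[
\va_{eg}+\va_{e'g'}-\va_{eg'}-\va_{e'g}=\vd_{(e,g'),(e',g)}-\vd_{(e,g),(e',g')} .
\]
By Jensen's inequality,
\begin{equation}\label{eq:res}
|\ve|^2\le C\Theta^2/N,\qquad|\va|^2\le C\|\vb\|^2+C\Theta^2/N .
\end{equation}

\step{Step 2: the gradient of $Lf$.}
A move from $x^{\omega'}$ is a compatible exchange, or leads to $x^\omega$ with $\omega$ incompatible, or returns to $x$. For compatible $\omega$, let $\upsilon_{\omega\omega'}=\alpha(x^{\omega'},x^{\omega\omega'})-\alpha_\omega$. Then
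\[
\va[Lf]_{\omega'}=\bar\vd_{\omega'}+\frac1N\sum_{\omega\text{ comp.}}\upsilon_{\omega\omega'}\vd_{\omega\omega'}+(R\va)_{\omega'},
\]
where
\[
(R\va)_{\omega'}=\frac1N\sum_{\omega\text{ comp.}}\upsilon_{\omega\omega'}\va_\omega
+\frac1N\sum_{\omega\text{ incomp.}}\bigl\{\alpha(x^{\omega'},x^\omega)(\va_\omega-\va_{\omega'})-\alpha_\omega\va_\omega\bigr\}-\frac{\alpha(x^{\omega'},x)}N\va_{\omega'} .
\]
We have $\upsilon_{\omega\omega'}=O(1/n)$ if a pair of $\omega$ is adjacent to a pair of $\omega'$, and $\upsilon_{\omega\omega'}=O(1/n^2)$ otherwise. The Schur test gives $|R\va|\le C|\va|$. Also $N^{-1}\sum_\omega\upsilon_{\omega\omega'}^2\le C/n$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:aL}
\bigl|\va[Lf]-\bar\vd-R\va\bigr|\le Cn^{-1/2}\Theta .
\end{equation}
Keeping only the compatible exchanges at $x^\omega$, we find $L|\va|^2\ge2\langle\va,\bar\vd\rangle+c\Theta^2-C|\va|^2$. Together with \eqref{eq:aL}, this gives the crude Bochner inequality
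\begin{equation}\label{eq:bochner}
L|\va|^2-2\langle\va,\va[Lf]\rangle\ge c\Theta^2-C|\va|^2 .
\end{equation}

We next identify $R$ on additive arrays. With $h=h(x)$, define
\begin{align*}
(\mathcal K_x\vb)_e&=\frac1N\sum_g\{(1-x_g)\ell(h_g-h_e)+x_g\ell(h_e-h_g)\}(\vb_g-\vb_e),\\
(\cM_x\vb)_e&=\frac1N\sum_g\{x_e(1-x_g)+x_g(1-x_e)\}\,\ell'(h_g-h_e)(\vb_e-\vb_g),
\end{align*}
and $\cA_x=\mathcal K_x+J(x)\cM_x$. Let $\delta_e$ denote the coordinate vectors. For compatible $\omega=(e,g)$ and $\omega'=(e',g')$, Taylor's formula gives
\[
\upsilon_{\omega\omega'}=\{\ell'(h_g-h_e)+O(1/n)\}\,\langle\delta_g-\delta_e,J(x)(\delta_{g'}-\delta_{e'})\rangle
\]
up to third derivatives of $\cH$ in three of the pairs $e,g,e',g'$. The bound $O(n^{2-j})$ for such a derivative sums to $O(1/n)$ over any one of its three pairs. So these errors contribute an operator of norm $O(1/n)$, by the Schur test. For $\va=\nabla\vb$, the first sum in $R\va$ is therefore $\nabla J(x)\cM_x\vb$ up to $O(\|\vb\|/n)$.

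In the second sum, passing from $x^{\omega'}$ to $x^{(e',g)}$ moves an edge from $g'$ to $g$, and passing to $x^{(e,g')}$ moves an edge from $e$ to $e'$. The acceptance probabilities are $\ell(h_g-h_{g'})$ and $\ell(h_{e'}-h_e)$, up to $O(1/n)$. The second sum is thus $\nabla\mathcal K_x\vb$ up to the same error. Hence
\begin{equation}\label{eq:R}
|R\nabla\vb-\nabla\cA_x\vb|\le C\|\vb\|/n .
\end{equation}

\step{Step 3: commuting $L$ with the projected gradient.}
Fix $\omega=(e,g)$. Identify the exchanges at $x^\omega$ with those at $x$ by transposing $e$ and $g$. The array $\va(x^\omega)$ then becomes $\va+\vd_\omega+\va_\omega\nabla(\delta_e-\delta_g)$. So $\vb(x^\omega)$ is obtained by transposing the coordinates $e$ and $g$ of
\[
u=\vb+\nabla^+\vd_\omega+\va_\omega(\delta_e-\delta_g).
\]
Row $e$ and column $g$ of $\vd_\omega$ vanish. Therefore $u_g-u_e=-\va_\omega-\ve_\omega-\operatorname{mean}(\vd_\omega)$, and
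\[
\vb(x^\omega)-\vb(x)=\nabla^+\vd_\omega+\{\ve_\omega+\operatorname{mean}(\vd_\omega)\}(\delta_g-\delta_e).
\]
The array in braces has norm $O(\Theta/n)$, by \eqref{eq:res} and Jensen's inequality. The adjoint of $\nabla$ is bounded, so $\|L\vb-\nabla^+\bar\vd\|\le C\Theta/n$. Combine this with \eqref{eq:res}, \eqref{eq:aL} and \eqref{eq:R}. Modulo multiples of $\one$, and with the error in Euclidean norm,
\begin{equation}\label{eq:comm}
\vb[Lf]=L\vb+\cA_x\vb+O\bigl(n^{-1/2}(\Theta+\|\vb\|)\bigr).
\end{equation}

\step{Step 4: a Lyapunov form.}
Now let $x\in\Gamma_\sigma(\eps_1)$ and $Y=x-w^\sigma$. Write $B\approx B'$ if $\|B-B'\|\le C\sqrt{\eps_1}$. The matrix $\cA_x$ is the transpose of $\partial_yF+(\partial_hF)J(x)$ at $(x,h(x))$. Replacing $(x,h(x),J(x))$ by $(w^\sigma,h^\sigma,J^\sigma)$ thus turns it into $A^{\mathsf T}=-\mathsf H\cM$. These two matrices need not be close in norm, but we claim that
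\begin{equation}\label{eq:tri}
\cA_x\Pi\approx-\mathsf H\cM\Pi,\qquad(\mathrm{Id}-\Pi)\cA_x\approx-(\mathrm{Id}-\Pi)D_x,
\end{equation}
where $D_x$ is diagonal with entries at least $c$.

The parametrization of $\cR$ gives two facts. First, $\operatorname{diag}(z)\Pi\approx0$ whenever $z$ has bounded entries and $|z|_{\rm row}\le C\eps_1$. Second, $\Pi\operatorname{diag}(Y)\Pi\approx0$. To see the second fact, expand
\[
\sum_{u,v}Y_{uv}(\xi_{u,\sigma(v)}+\xi_{v,\sigma(u)})(\xi'_{u,\sigma(v)}+\xi'_{v,\sigma(u)}).
\]
Terms with both factors at one vertex are controlled by the row sums of $Y$. The others are controlled by the operator norm of the $n\times n$ matrix $Y$, which is at most $Cn\|Y\|_\square^{1/2}$.

By Lemma~\ref{lem:local}(b), $|h(x)-h^\sigma|_{\rm row}\le C\eps_1$. Each of $\mathcal K_x$ and $\cM_x$ is a diagonal matrix plus a matrix with entries $O(1/N)$. Let $-D_x$ be the diagonal part of $\mathcal K_x$. It differs from its value at $(w^\sigma,h^\sigma)$ by a vector $z$ as in the first fact. The same holds for the diagonal part of $\cM_x$, apart from a block-constant multiple of $Y$. In the other parts we may replace $h(x)$ by $h^\sigma$, by a Hilbert--Schmidt bound. They then differ from their values at $(w^\sigma,h^\sigma)$ by terms $\operatorname{diag}(Y)^iB\operatorname{diag}(Y)^j$, where $B=\Pi B\Pi$ is bounded and $i,j\in\{0,1\}$ are not both zero. For $\mathcal K_x$ only $i=0$ occurs. Finally, $J(x)\approx\Pi J^\sigma\Pi$ by Lemmas~\ref{lem:local}(d) and~\ref{lem:inv}. The two facts now give \eqref{eq:tri}.

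Write $\vb_1=\Pi\vb$ and $\vb_2=\vb-\vb_1$, and define
\[
\mathsf Q(\vb)=\langle\vb_1,\cM\vb_1\rangle+K\|\vb_2\|^2 .
\]
This form has $\one$ in its kernel and is comparable to $\|\vb\|^2$ on $\one^\perp$. We have $\|\cA_x\|\le C$, and $\langle\cM\vb_1,\mathsf H\cM\vb_1\rangle\ge c\|\vb_1\|^2$ by Lemma~\ref{lem:inv}. So \eqref{eq:tri} yields
\[
\mathsf Q(\vb,\cA_x\vb)\le-c\|\vb_1\|^2+C\|\vb_1\|\|\vb_2\|-cK\|\vb_2\|^2+C(1+K)\sqrt{\eps_1}\,\|\vb\|^2 .
\]
Choose $K$ large and then $\eps_1$ small. Then $\mathsf Q(\vb,\cA_x\vb)\le-c\|\vb\|^2$.

\step{Step 5: conclusion.}
Convexity gives $L\mathsf Q(\vb)\ge2\mathsf Q(\vb,L\vb)$. By \eqref{eq:comm} and Step 4,
\[
L\mathsf Q(\vb)-2\mathsf Q(\vb,\vb[Lf])\ge c\|\vb\|^2-Cn^{-1/2}\Theta^2 .
\]
Set $\Phi_x(f)=\mathsf Q(\vb)+\vartheta|\va|^2$, with a small constant $\vartheta>0$. Then $\Phi_x(f)\asymp|\va|^2$. Add $\vartheta$ times \eqref{eq:bochner} to the last display and use \eqref{eq:res}. The resulting lower bound is at least $c(\|\vb\|^2+\Theta^2)\ge c'\Phi_x(f)$.
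\end{proof}

\section{Total positivity and proof of Theorem~\ref{thm:star}}\label{sec:star}

For a compactly supported probability measure $\nu$ on $\R$, define
\[
G(\nu,\lambda)=\frac12\iint\Lambda(s+t+\lambda)\,\nu(\mathrm ds)\nu(\mathrm dt)-\frac{\lambda p}2-\frac\kappa2\int s^2\,\nu(\mathrm ds),\qquad\cG(\nu)=\min_\lambda G(\nu,\lambda).
\]
The minimum is attained at a unique point $\lambda(\nu)$. If $\phi:[0,1]\to\R$ has law $\nu$, then the graphon $W_\phi(u,v)=\ell(\phi(u)+\phi(v)+\lambda(\nu))$ belongs to $\mathcal W_p$. Completing the square gives, for every $W\in\mathcal W_p$,
\begin{equation}\label{eq:dual}
\cF(W)=\cG(\nu)+\frac\kappa2\|\phi-2\beta d_W\|_2^2-\frac12\iint D(W\|W_\phi).
\end{equation}
Taking $W=W_\phi$ shows that $\cG\le\max\cF$. Now let $W$ be a maximizer and take $\phi=2\beta d_W$. Then \eqref{eq:dual} forces $W=W_\phi$, and $\nu$ maximizes $\cG$. Let $\lambda=\lambda(\nu)$ and
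\[
\psi(s)=\frac{\kappa s^2}2-\int\Lambda(s+t+\lambda)\,\nu(\mathrm dt)-\mathrm{const},\qquad\min\psi=0 .
\]
The derivative of $\cG$ in the direction $\delta_s-\nu$ is $\int\psi\dd\nu-\psi(s)$. It is nonpositive for all $s$, so $\nu$ is carried by the zeros of $\psi$. As in \citet{KRRS17}, analyticity shows that there are finitely many. Thus $\nu=\sum_{a\le m}q_a\delta_{\phi_a}$, and $W$ has the form stated in Theorem~\ref{thm:star}. Since $\beta>c_p$, Proposition~1.1 of \citet{FLW} gives $m\ge2$.

The second variation involves the bilinear form
\[
\cB(\rho,\rho')=\iint\ell'(s+t+\lambda)\,\rho(\mathrm ds)\rho'(\mathrm dt).
\]
A \emph{cell} is a Dirac mass or the Lebesgue measure on an open interval. Cells are \emph{ordered} if the underlying sets are disjoint and increasing.

\begin{lemma}\label{lem:tp}
Let $\rho_1,\dots,\rho_j$ and $\rho'_1,\dots,\rho'_j$ be two ordered families of cells, one of them bounded. Then $\det[\cB(\rho_i,\rho'_{i'})]$ is nonzero and has the sign $(-1)^{j(j-1)/2}$. In particular, $\cB$ has two positive directions on the span of three ordered bounded cells.
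\end{lemma}

\begin{proof}
With $y=e^{s+\lambda}$ and $z=e^{-t}$, we have $\ell'(s+t+\lambda)=yz/(y+z)^2$. The kernel $(y+z)^{-2}=\int_0^\infty ue^{-uy}e^{-uz}\dd u$ is strictly totally positive, by the composition formula \citep[Chapter~1]{Kar}. The map $t\mapsto z$ reverses the order, and multilinearity of the determinant gives the first claim. For three cells the leading principal minors have the signs $+,-,-$, so the signature is $(2,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
\step{Step 1: the potentials $V$ and $\psi$.}
Here $T_\bullet(r)=\beta\langle q,r\rangle^2+\sum_bq_b\phi_br_b$. Consider
\[
\Xi(r,s)=\sum_bq_b\{I(r_b)-(s+\phi_b+\lambda)r_b\}+\frac{\kappa s^2}2-\mathrm{const},\qquad\min\Xi=0 .
\]
Its minimum over $s$ is $V(r)$, attained at $s=2\beta\langle q,r\rangle$. Its minimum over $r$ is $\psi(s)$, attained at $r_b=\ell(s+\phi_b+\lambda)$. These two maps match the zeros of $V$ and $\psi$, and they send paths to paths without increasing the height. This proves the formula for $\Delta_{ab}$. Moreover,
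\[
\nabla^2V(w_a)=\operatorname{diag}\Bigl(\frac{q_b}{w_{ab}(1-w_{ab})}\Bigr)-2\beta qq^{\mathsf T}
\]
is positive definite exactly when $\psi''(\phi_a)=\kappa-\sum_bq_bw_{ab}(1-w_{ab})>0$. So (N1) says that $\psi$ vanishes only at the atoms of $\nu$, and that $\psi''>0$ there.

\step{Step 2: at most three blocks.}
Let $s_1<\dots<s_j$ be zeros of $\psi$ that include all atoms, and let $\nu_i\ge0$ be their masses. Move $s_i$ to $s_i+tu_i$, and transfer the mass $tf_i$ from the $i$th point to the next one. Call the resulting measure $\nu^t$, and put
\[
\rho=\sum_i\nu_iu_i\delta_{s_i}+\sum_{i<j}f_i\one_{(s_i,s_{i+1})}\dd s .
\]
For smooth $\chi$ we have $\int\chi\dd(\nu^t-\nu)=t\int\chi'\dd\rho+O(t^2)$. Since $G$ is quadratic in $\nu$,
\begin{gather*}
G(\nu^t,\lambda)-G(\nu,\lambda)=\frac{t^2}2Q(\rho)+O(t^3),\qquad Q(\rho)=\cB(\rho,\rho)-\sum_i\nu_i\psi''(s_i)u_i^2,\\
\partial_\lambda G(\nu^t,\lambda)=t\,\cB(\nu,\rho)+O(t^2).
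\end{gather*}
Suppose that at most one $\nu_i$ vanishes. Then $\nu^t$ is a probability measure for small $t$ of a suitable sign. Maximality therefore gives $Q(\rho)\le0$ whenever $\cB(\nu,\rho)=0$. Hence $Q$ has at most one positive direction.

By Lemma~\ref{lem:tp}, there cannot be three cells on whose span $Q=\cB$. Three intervals would be such cells. Therefore $m\le3$, and if $m=3$ then $\psi$ has no further zero. If $m=3$ and $\psi''(\phi_a)=0$, then the two intervals and $\delta_{\phi_a}$ would be such cells. This proves (i), and shows that (N1) always holds when $m=3$.

\step{Step 3: (N1) for two blocks.}
Consider all solutions $(q,\phi_1<\phi_2,\lambda,\kappa)$ of the equations $\psi'(\phi_1)=\psi'(\phi_2)=0$ and $\psi(\phi_1)=\psi(\phi_2)$. These say that $\psi'(\phi_1)=0$ and that $\psi''$ is orthogonal to the affine functions on $[\phi_1,\phi_2]$. Put $\theta_a=\phi_a+\lambda/2$ and $\bar\theta=(\theta_1+\theta_2)/2$. One of the conditions reads
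\[
\sum_aq_a\int_{\theta_1}^{\theta_2}(s-\bar\theta)\,\ell'(s+\theta_a)\dd s=0 .
\]
The $a$th integral has the sign of $-(\bar\theta+\theta_a)$. So a positive solution $q$ exists exactly on the convex cone $\mathcal C=\{\bar\theta+\theta_1<0<\bar\theta+\theta_2\}$. The other two conditions then determine $\kappa$ and $\lambda$. Thus $\mathcal C$ parametrizes all solutions analytically, and $(p,\kappa)$ is an analytic function on $\mathcal C$, where $p=\sum q_aq_b\ell(\theta_a+\theta_b)$.

The function $\psi''$ is rational in $e^s$, with a numerator of degree four. By Rolle's theorem,
\[
\tilde\psi(s)=\frac{\psi(s)-\psi(\phi_1)}{(s-\phi_1)^2(s-\phi_2)^2}
\]
has at most two real zeros, counted with multiplicity. Let $\mathcal Z\subseteq\mathcal C$ be the closed set where it has a double zero. A maximizer that violates (N1) lies in $\mathcal Z$, because then $\tilde\psi$ is nonnegative and vanishes somewhere. At a double zero we have $\tilde\psi''\ne0$. So $\mathcal Z$ is locally the zero set of an analytic function, namely the nearby critical value of $\tilde\psi$. Since $\mathcal C$ is connected, either $\mathcal Z=\mathcal C$ or $\mathcal Z$ is a null set.

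When $\theta_2-\theta_1$ is small, $\sum_aq_a\ell'(\cdot+\theta_a)$ has a negative second derivative near its two peaks and a nonzero first derivative elsewhere. Then $\psi'''$ has a single zero, which is simple, and $\tilde\psi$ has none. Hence $\mathcal Z$ is null, and so is its image in the $(p,\kappa)$ plane.

\step{Step 4: (N2).}
Fix $m\in\{2,3\}$, and let $z=(q,\phi)$, which has $2m-1$ free coordinates. The equation $\nabla_zG=0$ does not involve $p$. We claim that at a maximizer its differential in $(z,\lambda,\kappa)$ is onto. If not, some $\rho\ne0$ built from the atoms satisfies $Q(\rho,\cdot)=0$ and $\cB(\nu,\rho)=0$. The measure $\nu$ is itself the direction $u\equiv1$, $f=0$. Since $\psi''$ integrates to zero between consecutive atoms,
\[
Q(\rho,\nu)=2\cB(\nu,\rho)-\kappa\,\rho(\R).
\]
Hence $\rho(\R)=0$, and the function $\mathsf r(s)=\cB(\delta_s,\rho)$ has integral zero over $\R$.

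Let $\mathbf x=(q_1u_1,f_1,q_2u_2,\dots,q_mu_m)$. Let $\mathbf y$ list the integrals of $\mathsf r$ against the $2m+1$ cells
\[
(-\infty,\phi_1),\ \{\phi_1\},\ (\phi_1,\phi_2),\ \dots,\ \{\phi_m\},\ (\phi_m,\infty).
\]
By Lemma~\ref{lem:tp}, $\mathbf y$ is the image of the reversal of $\mathbf x$ under a strictly totally positive matrix. We use the variation diminishing theorem \citep[Theorem~3.3]{Pin}. However signs are assigned to the zeros of $\mathbf y$, it has at most as many sign changes as $\mathbf x$ has after its zeros are deleted. In case of equality, the first sign of $\mathbf y$ is the last nonzero sign of $\mathbf x$.

The equation $Q(\rho,\cdot)=0$ says that $\mathsf r(\phi_a)=\psi''(\phi_a)u_a$ and that $\mathsf r$ integrates to zero between consecutive atoms. Since $\psi''(\phi_a)\ge0$, the inner entries of $\mathbf y$ can be given the sign pattern of $\mathbf x$. So equality holds. The first and last entries of $\mathbf y$ must then be nonzero, with the first and last nonzero signs of $\mathbf x$ respectively. By the equality case, these two signs agree. Thus $\int_\R\mathsf r\ne0$. This contradiction proves the claim.

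All maximizers with $m$ blocks therefore lie on the two-dimensional manifold of regular solutions of $\nabla_zG=0$. Apply Sard's theorem to the map from this manifold to $(p,\kappa)$. Over a regular value, the Hessian of $G$ in $(z,\lambda)$ is invertible. Its Schur complement, the Hessian of $\cG$ in $z$, is then invertible, and hence negative definite at a maximizer. By \eqref{eq:dual} with $\phi=2\beta d_W$, this implies (N2). Conversely, (N2) implies that this Hessian is negative definite, by \eqref{eq:dual} with $W=W_\phi$.

\step{Step 5: (N3).}
Let $W$ satisfy (N1) and (N2), and suppose that maximizers $W_j$ converge to $W$. Their degree distributions converge, so the functions $\psi_j$ converge to $\psi$ in $C^2$ on compact sets. For large $j$, the function $\psi_j$ has at most one zero near each $\phi_a$, and no other zero in $[0,2\beta]$. So $W_j$ has $m$ blocks, with parameters tending to $(q,w)$. By (N2), $W_j=W$ for large $j$. Thus, for almost every $(p,\beta)$, every maximizer is isolated. The set of maximizers is compact, so it is finite.
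\end{proof}

\section{Block sizes and proof of Theorem~\ref{thm:sizes}(i)}\label{sec:sizes}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}(i)]
\step{Step 1: an auxiliary field.}
Given a graph $X$, let $s_v$, $v\in[n]$, be independent normal variables with means $2\beta\deg_X(v)/n$ and variance $2\beta/n$. Under $\mu$, the pair $(X,s)$ has density proportional to
\[
\exp\Bigl\{\sum_{u<v}(s_u+s_v)X_{uv}-\frac{\kappa n}2\sum_vs_v^2\Bigr\}.
\]
Given $s$, the graph $X$ consists of independent Bernoulli variables with parameters $\ell(s_u+s_v+\lambda')$, conditioned to have sum $k$. We choose $\lambda'$ so that the unconditioned sum has mean $k$. For bounded $s$, the local CLT shows that the conditioning event has probability $(1+o(1))(2\pi\Sigma^2)^{-1/2}$, uniformly in $s$, where $\Sigma^2\asymp n^2$ is the variance of the sum.

Fix a small $\delta>0$, and let $B_\sigma=\{s:\max_v|s_v-\phi_{\sigma(v)}|\le\delta\}$. Let $\mathcal U$ be the union of these disjoint boxes over all $\eta_n$-balanced $\sigma$, where $\eta_n\to0$ slowly. Apply Theorem~\ref{thm:basin}(i) with arbitrarily small radii. Under $\mu_W$, with probability $1-o(1)$, the field lies in $\mathcal U$, and in the box that corresponds to the basin of $X$. Conversely, given $s\in\mathcal U$, Hoeffding's inequality shows that $d_\square(W_X,W)\le\eta_0$ with probability $1-o(1)$. So it suffices to study $s$ under $\mu$ conditioned on $\mathcal U$.

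Let $\nu_s$ be the empirical measure of $s$. For every $\lambda'$,
\begin{multline*}
\sum_{u<v}\Lambda(s_u+s_v+\lambda')-\lambda'k-\frac{\kappa n}2\sum_vs_v^2\\
=n^2G(\nu_s,\lambda')+\frac n2\Bigl\{\lambda'p-\int\Lambda(2t+\lambda')\,\nu_s(\mathrm dt)\Bigr\}+\lambda'(pN-k).
\end{multline*}
Our choice of $\lambda'$ minimizes this expression. Let $\cG_1(\nu')$ be one half of the term in braces, evaluated at $\nu'$ and $\lambda(\nu')$. The density of $s$ on $\mathcal U$ is then proportional to
\begin{equation}\label{eq:dens}
\exp\{n^2\cG(\nu_s)+n\cG_1(\nu_s)+\epsilon_n(\nu_s)\}.
\end{equation}
Here $\epsilon_n$ is uniformly bounded, and $\epsilon_n(\nu')\to0$ as $n\to\infty$ and $\nu'\to\nu$ weakly.

\step{Step 2: expansion in one box.}
Let $\sigma$ have sizes $\mathbf n$, and put $\hat q=\mathbf n/n$, so that $\hat q\to q$. The Hessian of $\cG$ in $(q,\phi)$ is negative definite, by Step 4 of Section~\ref{sec:star}. So $\cG$ has a local maximizer $\hat\nu=\sum\hat q_a\delta_{\hat\phi_a}$ among measures with these masses, and $\hat\phi$ is a smooth function of $\hat q$. Define $\hat\psi$ from $\hat\nu$ as $\psi$ was defined from $\nu$. Then $\hat\psi'(\hat\phi_a)=0$. Put
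\[
y_v=s_v-\hat\phi_{\sigma(v)},\qquad M_a=\sum_{v\in S_a}y_v,\qquad M_a'=\sum_{v\in S_a}y_v^2 .
\]
For smooth $\chi$,
\[
n\int\chi\dd(\nu_s-\hat\nu)=\sum_a\Bigl\{M_a\chi'(\hat\phi_a)+\tfrac12M_a'\chi''(\hat\phi_a)\Bigr\}+O\Bigl(\sum_v|y_v|^3\Bigr).
\]
Expand $\cG$ to second order and $\cG_1$ to first order in $\nu_s-\hat\nu$. The exponent in \eqref{eq:dens} becomes
\begin{equation}\label{eq:exp}
n^2\cG(\hat\nu)+n\cG_1(\hat\nu)-n\sum_v\{\hat\psi(s_v)-\hat\psi(\hat\phi_{\sigma(v)})\}+\mathsf R .
\end{equation}
The remainder has two properties. First, if $M$ and $M'$ stay bounded and $\max|y_v|\to0$, then $\mathsf R$ is a fixed quadratic polynomial in $(M,M')$ plus $o(1)$. Second, on all of $B_\sigma$,
\begin{equation}\label{eq:Rbound}
\mathsf R\le(1-c)\sum_a\frac{\psi''(\phi_a)}{2q_a}M_a^2+C\bigl(1+|M|+|M|\,\|y\|^2+\|y\|^4\bigr).
\end{equation}
Indeed, let $\frac12\mathsf B(M)$ be the part of $\mathsf R$ that is quadratic in $M$. The Hessian of $\cG$ in $\phi$, evaluated at $u_a=M_a/q_a$, equals $\mathsf B(M)-\sum_a\psi''(\phi_a)M_a^2/q_a$, and it is negative definite. The third-order error is at most $C(|M|+\|y\|^2)^3/n\le C\delta(|M|+\|y\|^2)^2$, which is absorbed when $\delta$ is small.

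\step{Step 3: integration.}
Let $\mathbb P_0$ be the product law on $B_\sigma$ with density proportional to $\exp\{-n\sum_v\hat\psi(s_v)\}$. By Laplace's method,
\[
Z_a:=\int_{\phi_a-\delta}^{\phi_a+\delta}e^{-n\{\hat\psi(t)-\hat\psi(\hat\phi_a)\}}\dd t=\Bigl(\frac{2\pi}{n\hat\psi''(\hat\phi_a)}\Bigr)^{1/2}e^{(\gamma_a+o(1))/n}
\]
for constants $\gamma_a$. The same method and the CLT show that under $\mathbb P_0$ the vector $M$ converges to a Gaussian vector, $M'$ converges to a constant, and $\max|y_v|\to0$. The limits are the same along every sequence $\hat q\to q$.

We have $M_a^2\le n_aM_a'$ and $|y_v|\le2\delta$. By \eqref{eq:Rbound}, on $\{\|y\|^2>K\}$ with $K\ge1$, the last two terms of \eqref{eq:exp} sum to at most $-cn\|y\|^2$. The integral of $e^{-cn\|y\|^2}$ over this set is at most $e^{-cKn/2}(C/n)^{n/2}$. For a large constant $K$, this is negligible compared with $\prod_aZ_a^{n_a}$.

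Under $\mathbb P_0$, the $M_a$ are independent and have bounded means. By uniform log-concavity, $M_a$ is sub-Gaussian with variance parameter $\hat q_a/(\psi''(\phi_a)-C\delta)$. So \eqref{eq:Rbound} shows that $e^{\mathsf R}\one\{\|y\|^2\le K\}$ is bounded in $L^{1+c}(\mathbb P_0)$. Its expectation therefore converges to a positive constant, the same along every sequence $\hat q\to q$.

Multiply by the number of labelings with sizes $\mathbf n$, and use Stirling's formula. Uniformly over the $\eta_n$-balanced sizes, the probability of $\mathbf n$ is proportional to
\[
\exp\{n^2\cF_0(\hat q)+n\cF_1(\hat q)+o(1)\},
\]
where
\[
\cF_0(\hat q)=\cG(\hat\nu),\qquad\cF_1(\hat q)=\cG_1(\hat\nu)-\sum_a\hat q_a\log\Bigl(\hat q_a\sqrt{\hat\psi''(\hat\phi_a)}\Bigr).
\]
Both functions are smooth, and $\cF_0$ has a nondegenerate maximum at $q$. Put $\mathsf K=-\nabla^2\cF_0(q)$ and $\zeta=\mathsf K^{-1}\nabla\cF_1(q)$. Up to a term independent of $\mathbf n$, the exponent is
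\[
-\tfrac12\mathsf K(\mathbf n-nq-\zeta)+o(1+|\mathbf n-nq|^2).
\]
Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noclt}]
The block degrees $d_a=\kappa\phi_a$ are distinct. Choose a polynomial $\chi$ of degree at most $3m-1\le8$ with $\chi(d_a)=\one\{a=1\}$ and $\chi'(d_a)=\chi''(d_a)=0$ for all $a$. Step 3 above shows that $\sum_v|y_v|^3\to0$ in probability, and $n(\hat\phi-\phi)$ is tight. The auxiliary Gaussian noise has variance $O(1/n)$. Hence $\sum_v|\deg_{X_0}(v)/n-d_{\sigma(v)}|^3\to0$ in probability, and
\[
\sum_v\chi\bigl(\deg_{X_0}(v)/n\bigr)=n_1+o_{\mathbb P}(1).
\]
The left side is $n$ times a fixed affine combination of the star densities. Along a further subsequence of any subsequence, $n_1-\lfloor nq_1\rfloor$ converges to a nondegenerate law on $\mathbb Z$. The convergence of types theorem excludes a nondegenerate normal limit.
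\end{proof}

\appendix
\section{The cavity argument and proofs of Lemmas~\ref{lem:labels} and~\ref{lem:switch}}\label{sec:cavity}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
(a) Rearrange $W$ so that $\|W_x-W\|_\square\le2\eta$. Let $B_1,\dots,B_m$ be its blocks, and let $a(s)$ be the index of the block containing $s\in[0,1]$. The vector $\tilde r(s)=(q_b^{-1}\int_{B_b}W_x(s,t)\dd t)_b$ is constant on the interval of each vertex, and $\int|\tilde r(s)-w_{a(s)}|\dd s\le C\eta$. Label each vertex by the row of $w$ nearest to $\tilde r$. The rows are distinct, so this label differs from $a(s)$ on a set of measure at most $C\eta$. This proves (a).

(b) Let $\gamma_{aa'}$ be the fraction of vertices with $\sigma=a$ and $\sigma'=a'$. The matrix $w^\sigma-w^{\sigma'}$ has boundedly many steps and cut norm at most $4\eta$. Hence
\[
\sum_{a,a',b,b'}\gamma_{aa'}\gamma_{bb'}|w_{ab}-w_{a'b'}|\le C\eta .
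\]
For each $b'$, choose $\iota(b')$ with $\gamma_{\iota(b')b'}\ge q_{b'}/(2m)$. Then $\gamma_{aa'}\le C\eta$ unless $w_{a\iota(b')}=w_{a'b'}$ for all $b'$. The rows are distinct, so for each $a$ these equalities hold for at most one $a'$. They hold for $a=\iota(a')$. Thus $\iota$ is a bijection preserving $w$, and $\sigma=\iota\circ\sigma'$ outside $C\eta n$ vertices. For small $\eta$, the map $\iota$ also preserves $q$. The last assertion follows by counting the labelings in a Hamming ball.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Split a graph $x$ into its row at $v$ and its bulk $y=x\setminus v$. Give the bulk the weight $\varpi(y)=e^{\cH(y)+\lambda|y|}$, where $|y|$ is its number of edges. The number of rows with profile $r$ is $\exp\{-n\sum_bq_bI(r_b)+O(\eta n)\}$. Let $\mathsf u_r$ be the uniform law on these rows. On $\Omega_k$ we have $\mu(x)\propto e^{\cH(x)+\lambda|x|}$. By Lemma~\ref{lem:local}(a), there is a normalizing constant $Z$ such that
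\begin{equation}\label{eq:factor}
\mu(x)=Z^{-1}e^{-nV(r)+O(\eta n)}\,\mathsf u_r(\text{row})\,\varpi(y)\qquad\text{for }x\in\square_\sigma(2\eta),\ r_v^\sigma(x)=r .
\end{equation}

Suppose that the step from $r^j$ to $r^{j+1}$ deletes an edge from $v$ to $S_b$. Delete a uniformly chosen such edge; this maps $\mathsf u_{r^j}$ to $\mathsf u_{r^{j+1}}$. Independently, add an absent bulk pair $g$, chosen with probability proportional to $\ell(h_g(y)+\lambda)$. If the step adds an edge at $v$, add a uniformly chosen one, and delete a bulk edge $g$ with probability proportional to $1-\ell(h_g(y)+\lambda)$. Each step is a single exchange. At most $2Kn$ pairs change in total, so the path stays in $\square_\sigma(2\eta)$.

Let $\Sigma^+(y)$ and $\Sigma^-(y)$ be the normalizing sums for adding and deleting a bulk pair. By Lemma~\ref{lem:local}(c), both equal $(1+O(\eta))\sum_gw_g^\sigma(1-w_g^\sigma)$ when $\|y-w^\sigma\|_\square\le3\eta$. For an edge $g$ of $y'$, the field $h_g$ does not depend on $y'_g$, and
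\[
\varpi(y'-g)\,\ell(h_g+\lambda)=\varpi(y')\,\{1-\ell(h_g+\lambda)\}.
\]
Summing over the edges of $y'$ gives
\[
\sum_g\varpi(y'-g)\,\frac{\ell(h_g+\lambda)}{\Sigma^+(y'-g)}\le(1+C\eta)\,\varpi(y').
\]
The same bound holds for deletions. So each step turns a measure dominated by $\mathsf u_{r^j}\otimes\varpi$ into one dominated by $(1+C\eta)\,\mathsf u_{r^{j+1}}\otimes\varpi$. Iterating, and using \eqref{eq:factor} at both ends, proves \eqref{eq:switch}.

At each step, the chosen bulk pair contains a given vertex with conditional probability at most $C/n$. A binomial tail bound and a union bound give the last assertion.
\end{proof}

\end{document}
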